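\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\p}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A sharp criterion for the asymptotic stability of stratified densities in the IPM equation on the plane, with a scale-invariant threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which stratified densities $\rho_s(x_2)$ are stable in the inviscid incompressible porous medium equation on $\R^2$. If $\rho_s'$ is bounded with all its derivatives and $s>2$, then $\rho_s$ is asymptotically stable in $H^s$ when $\inf\rho_s'>0$, and unstable otherwise. This includes the borderline case $\inf\rho_s'=0$. Stability on $\R^2$ was previously known for the linear profile and, in $H^m$ with $m\ge4$, for profiles close to it. The sharp decay rates of Jo and Kim extend to all stable profiles and all $s>2$, and the density converges in $L^\infty$ at the rate $t^{-1/4}$.

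Smallness is needed only in the critical space $B^{1+2/p}_{p,1}$, with $p$ as large as we please, so small disturbances in $L^2\cap C^{1,\alpha}$ are allowed. When the disturbance is measured by the displacement of the level curves, the profile may be merely bi-Lipschitz, and the threshold is scale invariant and depends on the profile only through $\sup\rho_s'/\inf\rho_s'$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Stability of a stratified fluid}

A fluid at rest whose density increases in the direction of gravity is expected to absorb small disturbances. A precise statement must say which density profiles have this property, and how the disturbance is measured.

Let $X$ be a normed space. We call a steady state $\rho_s$ \emph{stable} in $X$ if for each $\eta>0$ there is $\delta>0$ such that $\|\rho_0-\rho_s\|_X\le\delta$ implies that the solution is global and $\sup_t\|\rho(t)-\rho_s\|_X\le\eta$. Otherwise it is \emph{unstable}. A stable state is \emph{asymptotically stable} if $\|\rho(t)-\rho_s\|_X\to0$ for all small disturbances. Following Jo and Kim \cite{JK}, we also record how the admissible size of the disturbance depends on the strength $N$ of the stratification.

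\subsection{The inviscid IPM equation}

The incompressible porous medium (IPM) equation on $\R^2$ is
\begin{equation}\label{IPM}\tag{IPM}
\p_t\rho+u\cdot\nb\rho=0,\qquad u=-\nb P+(0,\rho),\qquad\operatorname{div}u=0 .
\end{equation}
Gravity points towards increasing $x_2$, and we translate all cited results to this convention. Every $\rho_s=\rho_s(x_2)$ is a steady state. With $b=\rho_s'$, the disturbance $\theta=\rho-\rho_s$ solves
\begin{equation}\label{SIPM}
\p_t\theta+u\cdot\nb\theta=-b(x_2)u_2,\qquad u=\mathbb P(\theta e_2)=(-\p_2,\p_1)\p_1\Delta^{-1}\theta ,
\end{equation}
where $\mathbb P$ is the Leray projection. We will often use
\begin{equation}\label{BS}
\p_1u_2-\p_2u_1=\p_1\theta,\qquad\Delta u_2=\p_1^2\theta,\qquad\int\theta u_2\,dx=\int|u|^2dx .
\end{equation}

\subsection{Previous results}

Stability of the linear profile was discovered by Elgindi \cite{El}, and was extended to a channel by Castro, C\'ordoba and Lear \cite{CCL}. Bianchini, Crin-Barat and Paicu \cite{BCP} lowered the regularity on $\R^2$ to $H^{3+}$. The only result on $\R^2$ for nonlinear profiles that we know of is the following.

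\begin{theorem}[M. J. Jo and J. Kim \cite{JK}]\label{thm:JK}
Let $m\ge4$ be an integer and $\rho_s'=N+\sigma$, with $\sigma$ a Schwartz function. If
\[
\|\theta_0\|_{H^m}+\|(1+\xi^2)^{\frac{m+1}2}\widehat\sigma\|_{L^1}\le c(m)N,
\]
then the solution is global, $\|\theta(t)\|_{L^\infty}\to0$, and
\[
(1+Nt)^{1/2}\|u\|_{H^m}+(1+Nt)\|\nb u_2\|_{H^{m-1}}\le C\|\theta_0\|_{H^m}.
\]
\end{theorem}

For the linear profile, the optimal Sobolev range was reached very recently.

\begin{theorem}[R. Bianchini, T. Crin-Barat, L.-Y. Shou and S. Wang \cite{BCSW}; S. Li and Y. Li \cite{LL}]
Let $\rho_s=x_2$. Data in $\dot B^1_{2,1}\cap\dot B^2_{2,1}$ that are small in $\dot B^2_{2,1}$ give global solutions \cite{BCSW}. For $s>2$, small $H^s$ data give solutions that stay small in $H^s$ \cite{BCSW,LL} and tend to zero in $H^s$ \cite{LL}.
\end{theorem}

The equation is ill-posed near stable profiles in $H^2$ \cite{BCM} and in $W^{1,\infty}$ \cite{XY}.

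More is known when $x_1$ is periodic, since additional regularity then yields faster decay. Building on Park \cite{Pa}, Bianchini, Jo, Park and Wang \cite{BJPW} proved that smooth profiles with $\inf\rho_s'>0$ are stable in $H^s(\mathbb T\times\R)$ for $s>2$. Banihashemi, Mohammadkhani and Nguyen \cite{BMN} obtained stability in the channel, and instability (with growth in $L^2$) when $\inf\rho_s'<0$. On $\mathbb T\times\R$ their instability theorem also requires $\inf\rho_s'<\liminf_{|y|\to\infty}\rho_s'(y)$. They leave the case $\inf\rho_s'=0$ open. Kiselev and Yao \cite{KY} showed that every smooth profile in the channel is unstable under disturbances that are small in $H^{2-\gamma}$, $\gamma>0$.

\subsection{Summary of main results}

\begin{itemize}
\item \textbf{A necessary and sufficient condition.} In $H^s(\R^2)$, $s>2$, stability holds exactly when $\inf\rho_s'>0$. In the notation of Theorem~\ref{thm:JK}, the deviation $\sigma$ may be arbitrarily large as long as $\inf(N+\sigma)>0$.
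\item \textbf{Smallness just above the Lipschitz level.} The disturbance has to be small only in $B^{1+2/p}_{p,1}$ for some $p<\infty$. It may be large, or infinite, in $H^2$. This is new even for the linear profile.
\item \textbf{Rough profiles.} The slope $\rho_s'$ may be any measurable function between $N$ and $\Lambda N$. The threshold for the displacement of the level curves depends only on $p$ and $\Lambda$.
\item \textbf{Decay rates.} The rates of Theorem~\ref{thm:JK} hold for every stable profile and every real $s>2$. The convergence in $L^\infty$ is given a rate.
\item \textbf{The borderline case.} If $\inf\rho_s'=0$, then arbitrarily small smooth disturbances either blow up or have unbounded gradient.
\end{itemize}

\section{Main results}

\subsection{Notations}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the product of $L^2(\R^2)$, and $H^\infty=\bigcap_mH^m$. The space $C_b^\infty$ consists of the functions that are bounded with all their derivatives. Throughout, $2<p<\infty$.

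Suppose that $\rho_s$ and $\rho$ are strictly increasing in $x_2$. The \emph{displacement} $\zeta(t,x,z)$ of the level curves is defined by
\begin{equation}\label{zeta}
\rho\big(t,x,z+\zeta(t,x,z)\big)=\rho_s(z).
\end{equation}
Let $\xi,\eta$ be the frequencies dual to $x,z$. Fix an even smooth $\varphi$, supported in $\frac12\le|\xi|\le2$, with $\sum_{j\in\mathbb Z}\varphi(2^{-j}\xi)=1$ for $\xi\neq0$. Let $\Delta_j$ be the \emph{horizontal} multiplier $\varphi(2^{-j}\xi)$. For $f\in L^p(\R^2)$ and $k>0$, set
\[
[f]=\int_\R\frac{\|f(\cdot,\cdot+h)-f\|_{L^p}}{|h|^{1+1/p}}\,dh,\qquad
\|f\|_{E_k}=k^{2/p}\|f\|_{L^p}+k^{1/p}[f],\qquad
\|f\|_\A=\sum_{j\in\mathbb Z}\|\Delta_jf\|_{E_{2^j}} .
\]
The space $\A$ consists of the $f\in L^p$ for which the last norm is finite. This norm is invariant under dyadic dilations, and by Lemma~\ref{lem:A},
\[
\|f\|_{L^\infty}\lesssim\|f\|_\A\lesssim\|f\|_{\dot B^{2/p}_{p,1}}\lesssim\|f\|_{\dot B^1_{2,1}} .
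\]
Its analogue for $p=2$ is one of the anisotropic norms of \cite{BCP,BCSW}.

\subsection{Statements}

Our first theorem asks for no smoothness of the profile.

\begin{maintheorem}[Scale-invariant stability of bi-Lipschitz profiles]\label{thm:A}
For $2<p<\infty$ and $\Lambda\ge1$ there are $\eps_0,C>0$, depending only on $p$ and $\Lambda$, with the following property. Let $\rho_s$ be Lipschitz with $0<N\le\rho_s'\le\Lambda N$ a.e. Let $\rho_0$ be given through \eqref{zeta} by some $\zeta_0\in W^{1,p}(\R^2)$ with $\|\nb\zeta_0\|_\A\le\eps_0$. Then \eqref{SIPM} has a unique solution $\theta\in L^\infty_{loc}([0,\infty);L^p\cap W^{1,\infty})$. Its level curves remain graphs, and
\begin{equation}\label{A}
\sup_{t\ge0}\|\nb\zeta\|_\A+\Big(\int_0^\infty N\|\p_x\zeta\|_\A^2+N^{-1}\|\nb u\|_{L^\infty}^2\,dt\Big)^{1/2}+\int_0^\infty\|\nb u_2\|_{L^\infty}\,dt\le C\|\nb\zeta_0\|_\A .
\end{equation}
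Moreover, $\|\nb\zeta(t)\|_\A\to0$ as $t\to\infty$.
\end{maintheorem}

For smooth profiles we can state everything in terms of $\theta$.

\begin{maintheorem}[Asymptotic stability and decay]\label{thm:B}
Let $\rho_s'\in C_b^\infty(\R)$ with $N:=\inf\rho_s'>0$, and let $2<p<\infty$ and $s>2$. There are $\eps,C>0$, depending only on $p$, $s$ and finitely many of the norms $\|\rho_s'/N\|_{W^{k,\infty}}$, such that the following holds. Let $\theta_0\in L^2$ with $\|\theta_0\|_{B^{1+2/p}_{p,1}}\le\eps N$.
\begin{enumerate}
\item[(i)] The solution of \eqref{SIPM} is global and unique as in Theorem~\ref{thm:A}, and
\[
\sup_{t\ge0}\|\theta(t)\|_{L^2\cap W^{1,\infty}}\le C\|\theta_0\|_{L^2\cap B^{1+2/p}_{p,1}},\qquad\lim_{t\to\infty}\|\theta(t)\|_{L^2\cap W^{1,\infty}}=0 .
\]
\item[(ii)] If also $\theta_0\in H^s$, of any size, then $\theta\in C([0,\infty);H^s)$ and
\[
\sup_{t\ge0}\|\theta\|_{H^s}^2+N\int_0^\infty\|u\|_{H^s}^2\,dt\le C\|\theta_0\|_{H^s}^2,\qquad\lim_{t\to\infty}\|\theta(t)\|_{H^s}=0 .
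\]
\item[(iii)] If also $\|\theta_0\|_{H^s}\le\eps N$, then, with $\tau=1+Nt$,
\[
\tau^{1/2}\|u\|_{H^s}+\tau\|\nb u_2\|_{H^{s-1}}+\tau^{1/4}\|\theta\|_{L^\infty}+\tau^{3/4}\|u\|_{L^\infty}\le C\|\theta_0\|_{H^s}.
\]
\end{enumerate}
\end{maintheorem}

\begin{remark}
We have $H^s\subset B^{1+2/p}_{p,1}$, and $L^2\cap C^{1,\alpha}\subset B^{1+2/p}_{p,1}$ if $p>2+4/\alpha$. So (i) applies to all small disturbances in $L^2\cap C^{1,\alpha}$, for any $\alpha>0$. For a fixed bump $\chi$, the data $cNn^{-1-2/p}\sin(nx_2)\chi(x)$ satisfy the hypothesis if $c$ is small, while their $\dot H^2$ norms tend to infinity with $n$.
\end{remark}

\begin{remark}
The exponents in (iii) are optimal for the linearization at $\rho_s=Nx_2$ \cite{JK}. We do not extend the rate $\tau^{-5/4}$ for $\|u_2\|_{L^\infty}$ that is stated there for this profile. We also make no claim for $p=\infty$, and in (i) we do not assert that the $C^{1,\alpha}$ norm stays bounded.
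\end{remark}

The hypothesis $\inf\rho_s'>0$ cannot be weakened.

\begin{maintheorem}[Instability of all other profiles]\label{thm:C}
Let $\rho_s'\in C_b^\infty(\R)$ and $s>2$.
\begin{enumerate}
\item[(i)] If $\inf\rho_s'=0$, there are data $\theta_0\in C_c^\infty$, arbitrarily small in $H^s$, whose solutions either blow up in $H^s$ in finite time or satisfy $\limsup_{t\to\infty}t^{-1/4}\|\nb\theta(t)\|_{L^\infty}=\infty$.
\item[(ii)] If $\inf\rho_s'<0$, there are $\vartheta\in C_c^\infty$ and $\eta_0,C>0$ such that, for every small $\delta>0$, the solution with $\theta_0=\delta\vartheta$ reaches $\|\theta(t)\|_{H^s}=\eta_0$ at a time $t\le C|\log\delta|$.
\end{enumerate}
\end{maintheorem}

\begin{corollary}
Let $\rho_s'\in C_b^\infty(\R)$ and $s>2$. The following are equivalent: $\rho_s$ is stable in $H^s(\R^2)$; $\rho_s$ is asymptotically stable in $H^s(\R^2)$; $\inf\rho_s'>0$.
\end{corollary}

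\subsection{Strategy for proofs}

We prove Theorem~\ref{thm:A} in the coordinates $(x,z)$, where the transport is horizontal. The use of these isopycnal coordinates to bound $\int\|\nb u_2\|_{L^\infty}dt$ is due to \cite{BCSW}; level curves were used earlier in \cite{Pa,BJPW}. For constant $b$ the damping is a Fourier multiplier, and in $L^2$ it is coercive on each dyadic block. Neither fact is available here, and we use two other observations.

First, Darcy's law becomes a Beltrami equation. It lets us close the system with tangential derivatives of the velocity only, so that $b$ is never differentiated. Second, once the horizontal frequency is frozen, the damping is the inverse of a one-dimensional Sturm--Liouville operator. It generates an analytic semigroup on $L^p$, with bounds that do not see the oscillations of $b$. The $L^1$ bound in time then comes from real interpolation, in the spirit of Da Prato and Grisvard \cite{DG}. The transport is included by commuting it with the resolvent.

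For Theorem~\ref{thm:B} we show that the solution map is Lipschitz in $L^2$, uniformly in time. The weight $1/\p_2\rho$ used for this is related to the weighted energy of \cite{LL}. We then prove a bound in $H^m$ for integers $m$, with the integrations by parts of \cite{El,JK}, and reach real $s$ by nonlinear interpolation \cite{Ta,BoS}. The decay rates come from time-weighted energies for $u$ and $\p_1u$, as in \cite{JK}.

Theorem~\ref{thm:C}(i) adapts the argument of Kiselev and Yao \cite{KY}, which plays a closed level curve against the potential energy. For part (ii) we follow a Rayleigh quotient, as in backward uniqueness proofs \cite{BT}, so no eigenfunction is needed.

Since $N^{-1}\rho(t/N)$ solves \eqref{IPM} whenever $\rho$ does, we take $N=1$ in Sections~\ref{sec:A} and~\ref{sec:B}.

\section{Preliminaries}

We use standard facts on Besov spaces and interpolation from \cite{BCD,Tr}.

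\begin{lemma}\label{lem:A}
The following bounds hold with $C=C(p)$.
\begin{enumerate}
\item[(a)] $\|f\|_{L^\infty}\le C\|f\|_\A$ and $\|f\|_\A\le C\|f\|_{\dot B^{2/p}_{p,1}}$. In particular $W^{1,p}\subset\A$.
\item[(b)] $\|fg\|_\A\le C\|f\|_\A\|g\|_\A$.
\item[(c)] $\|\nb\p_x\Delta^{-1}(\beta f)\|_\A\le C\|\beta\|_{L^\infty}\|f\|_\A$ for every bounded measurable $\beta=\beta(z)$.
\item[(d)] Let $P_j$ have symbol $\chi(2^{-j}\xi)$, with $\chi$ smooth and supported in $\frac12\le|\xi|\le2$. For $U\in W^{1,p}$,
\[
\sum_j\|\p_xP_j(Ug)-U\p_xP_jg\|_{E_{2^j}}\le C(p,\chi)\|\p_xU\|_\A\|g\|_\A .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The one-dimensional Besov embedding, with values in $L^p_x$, gives $\|g\|_{L^\infty_zL^p_x}\le C[g]$. Suppose that $f$ has horizontal frequencies in $|\xi|\le2k'$, and let $\delta_h$ denote the vertical difference with step $h$. Bernstein's inequality in $x$ gives
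\[
\|f\|_{L^\infty}\le C\|f\|_{E_{k'}},\qquad\|\delta_hf\|_{L^p_zL^\infty_x}\le Ck'^{1/p}\|\delta_hf\|_{L^p}.
\]
The first bound proves the first claim of (a). Together with the product rule for $\delta_h$, the two bounds give
\begin{equation}\label{prod}
\|fg\|_{E_k}\le C\|f\|_{E_{k'}}\|g\|_{E_k}\qquad\text{for all }k>0 .
\end{equation}
We also note that $\|g\|_{E_k}\le C(k/k'')^{1/p}\|g\|_{E_{k''}}$ if $k\le32k''$.

If $f$ has frequencies in a ball of radius $C2^l$, then $\Delta_jf=0$ for $j>l+C$, and otherwise $\|\Delta_jf\|_{E_{2^j}}\le C2^{(j+l)/p}\|f\|_{L^p}$. Summing in $j$ proves the rest of (a).

Write $f_j=\Delta_jf$. For $j'\le j''$, the product $f_{j'}g_{j''}$ contributes only to the blocks $j\le j''+3$. By \eqref{prod}, its contribution to the $j$-th block is at most $C2^{(j-j'')/p}\|f_{j'}\|_{E_{2^{j'}}}\|g_{j''}\|_{E_{2^{j''}}}$. Summation and symmetry give (b).

For (c), let $w=\nb\p_x\Delta^{-1}(\beta f_j)$, and note that $\beta$ commutes with $\Delta_j$. The $L^p$ boundedness of the Riesz transforms gives $\|w\|_{L^p}+2^{-j}\|\p_zw\|_{L^p}\le C\|\beta\|_{L^\infty}\|f_j\|_{L^p}$. The left side controls $2^{-2j/p}\|w\|_{E_{2^j}}$.

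For (d), consider the contribution of one pair $(U_{j'},g_{j''})$, and put $a=\|\p_xU_{j'}\|_{E_{2^{j'}}}\|g_{j''}\|_{E_{2^{j''}}}$. If $j'\le j''-3$, only $|j-j''|\le3$ occurs. With $\kappa_j$ the kernel of $P_j$, the commutator equals
\[
-\int_0^1\!\!\int_\R y\kappa_j'(y)\,\p_xU_{j'}(x-\lambda y,z)\,g_{j''}(x-y,z)\,dy\,d\lambda ,
\]
whose norm is at most $Ca$ by \eqref{prod}. If $j'>j''-3$, only $j\le j'+5$ occurs. We then estimate the two terms separately by \eqref{prod}, with $g_{j''}$ in the role of $f$, and obtain $C2^{j-j'}a$. In both cases the sum over $j$ is at most $Ca$.
\end{proof}

\subsection{Existence of local-in-time solutions}\label{sec:loc}

Let $b\in C_b^\infty$ and $\theta_0\in H^\infty$. Then \eqref{SIPM} has a unique maximal solution, which lies in $C^1([0,T^*);H^m)$ for all $m$; see \cite[Section 3.1]{JK}. We call it a \emph{smooth solution}. It satisfies
\begin{equation}\label{loc}
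\frac d{dt}\|\theta\|_{H^m}\le C(m,b)\big(1+\|\nb u\|_{L^\infty}+\|\nb\theta\|_{L^\infty}\big)\|\theta\|_{H^m},
\end{equation}
so it can be continued as long as the two Lipschitz norms stay bounded.

For any bounded $b$, solutions in $L^\infty_{loc}(L^p\cap W^{1,\infty})$ are unique. Indeed, the difference $\vartheta=\rho-\tilde\rho$ solves $\p_t\vartheta+u\cdot\nb\vartheta=-\mathbb P(\vartheta e_2)\cdot\nb\tilde\rho$, and Gr\"onwall's inequality applies to $\|\vartheta\|_{L^p}$.

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

In this section $1\le b\le\Lambda$, and constants depend only on $p$ and $\Lambda$.

\subsection{The equations in isopycnal coordinates}

Assume that $\|\nb\zeta\|_{L^\infty}\le\frac12$. Let $\Phi(x,z)=(x,z+\zeta)$, $(U,W)=u\circ\Phi$ and $V=U-iW$. Subscripts $x,z$ denote derivatives. Under $\Phi$,
\begin{equation}\label{chain}
\p_1=\p_x-\frac{\zeta_x}{1+\zeta_z}\p_z,\qquad\p_2=\frac1{1+\zeta_z}\p_z,\qquad\nb\rho\circ\Phi=\frac{b(z)}{1+\zeta_z}(-\zeta_x,1).
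\end{equation}
Since $(\p_2-i\p_1)(u_1-iu_2)=-\p_1\rho$, the system \eqref{IPM} becomes
\begin{equation}\label{belt}
\p_t\zeta+U\zeta_x=W,\qquad(1+i\zeta_x)V_z-i(1+\zeta_z)V_x=b\,\zeta_x .
\end{equation}
The imaginary part of the second equation is $W_z=\zeta_xU_z-(1+\zeta_z)U_x$. Differentiating the first equation therefore gives
\begin{equation}\label{cons}
\p_t\zeta_x+\p_x(U\zeta_x)=W_x,\qquad\p_t\zeta_z+\p_x(U\zeta_z)=-U_x .
\end{equation}
Only $x$-derivatives of the velocity appear on the right. To compute them, divide the second equation of \eqref{belt} by $1+i\zeta_x$:
\[
(\p_z-i\p_x)V=b\zeta_x+g,\qquad g=\frac{-ib\,\zeta_x^2+(\zeta_x+i\zeta_z)V_x}{1+i\zeta_x}.
\]
With $\B=(\p_z+i\p_x)\p_x\Delta^{-1}$ and $L\zeta=\p_x^2\Delta^{-1}(b\zeta)$, we obtain
\begin{equation}\label{Vx}
V_x=\B(b\zeta_x)+\B g=(\p_z+i\p_x)L\zeta+\B g .
\end{equation}
These identities hold in the sense of distributions whenever $\zeta\in W^{1,p}\cap W^{1,\infty}$. In that case $\theta,\p_1\theta\in L^p$, and hence $V\in W^{1,p}$.

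\subsection{A linear estimate}

For $k>0$, define the following operators, which act in $z$ only:
\[
B_\pm=k(k\pm\p_z)^{-1},\qquad M=B_-\,b\,B_+ .
\]

\begin{proposition}\label{prop:lin}
Let $U\in L^\infty(0,T;W^{1,\infty})$ be real and $f\in L^1(0,T;E_k)$. Let $q\in L^\infty(0,T;E_k)$ have horizontal frequencies in $|\xi|\le2k$ and solve
\[
\p_tq+U\p_xq+Mq=f .
\]
Set $\mathcal F=\|f\|_{E_k}+\|U_x\|_{L^\infty}\|q\|_{E_k}+\|U_z\|_{L^\infty}\|B_+q\|_{E_k}$. Then
\[
\|q\|_{L^\infty_TE_k}+\|B_+q\|_{L^2_TE_k}+\|Mq\|_{L^1_TE_k}\le C_1\Big(\|q(0)\|_{E_k}+\int_0^T\mathcal F\,dt\Big),\qquad C_1=C_1(p,\Lambda).
\]
If the hypotheses hold for all $T$ and $\mathcal F\in L^1(0,\infty)$, then $\|q(t)\|_{E_k}\to0$.
\end{proposition}

\begin{proof}
Dilating by $k$ and replacing $U$ by $kU(\cdot/k)$, we may assume $k=1$. Write $E=E_1$ and $\gamma=\frac1{2p}$.

\emph{Step 1: resolvent bounds.} Let $X_a$ have norm $\|v\|_a=\|(1-\p_z^2)^{a/2}v\|_{L^p(\R^2)}$. By Mikhlin's theorem in $z$, these spaces form a complex interpolation scale, and $B_\pm:X_a\to X_{a+1}$ are isomorphisms. Hence $M:X_{-1}\to X_1$ is an isomorphism.

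Consider $S=b^{-1}(1-\p_z^2)$ on $L^p(\R,b\,dz)$, with domain $W^{2,p}(\R)$. Writing $\bar vv'=y_1+iy_2$, we have
\[
\int(Sv)\,\bar v|v|^{p-2}b\,dz=\int|v|^p+|v|^{p-4}\big((p-1)y_1^2+y_2^2+i(p-2)y_1y_2\big)\,dz .
\]
So the numerical range of $S$ lies in a sector $|\arg\lambda|\le\alpha_p<\pi/2$. As $S$ is invertible, its resolvent set meets the complement of this sector. The resolvent therefore exists on the whole complement, and is bounded by the inverse distance to the sector \cite[Chapter 1, Theorem 3.9]{Pazy}. Fix $\alpha\in(\pi/2,\pi-\alpha_p)$. Then $(1+\lambda S)^{-1}$ is uniformly bounded on $L^p$ for $\lambda\ne0$, $|\arg\lambda|\le\alpha$.

Since $B_+M=S^{-1}B_+$, the resolvent $R_\lambda=(\lambda+M)^{-1}$ exists for these $\lambda$. The operators
\[
MR_\lambda=B_+^{-1}(1+\lambda S)^{-1}B_+,\qquad\lambda R_\lambda=1-MR_\lambda
\]
are uniformly bounded on $X_{-1}$. Conjugating by $M$, they are uniformly bounded on $X_1$ as well. Also $\|R_\lambda\|_{1\to-1}\le C$ and $\|MR_\lambda\|_{-1\to1}\le C|\lambda|^{-1}$. With $\ell=|\lambda|^{1/2}$ and $a,c\in[-1,1]$, interpolation gives
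\begin{equation}\label{res}
\|R_\lambda\|_{a\to c}\le C\ell^{a-c-2}\quad(c\le a),\qquad\|MR_\lambda\|_{a\to c}\le C\ell^{a-c}\quad(a\le c).
\end{equation}

\emph{Step 2: semigroup norms.} Let $\Gamma$ consist of the two rays $\arg\lambda=\pm\alpha$. For $r>0$,
\begin{equation}\label{contour}
G_r:=Me^{-rM}=\frac1{2\pi i}\int_\Gamma e^{r\lambda}MR_\lambda\,d\lambda=-\frac1{2\pi i}\int_\Gamma\lambda e^{r\lambda}R_\lambda\,d\lambda .
\end{equation}
By \eqref{res}, $\|G_r\|_{0\to c}\le Cr^{-1+c/2}$ for $|c|\le1$, and in the same way $\|e^{-rM}\|_{0\to-1}\le Cr^{-1/2}$. Hence, for $v\in X_0$, we have the identities
\[
v=4\int_0^\infty rG_rG_rv\,dr,\qquad Mv=2\int_0^\infty G_rG_rv\,dr\qquad\text{in }X_{-1}.
\]
Recall that $E=(X_0,X_1)_{1/p,1}$ \cite[Section 1.13]{Tr}, that is,
\[
\|v\|_E\approx\int_0^\infty\ell^{-1-1/p}K(\ell,v)\,d\ell,\qquad K(\ell,v)=\inf_{v=v'+v''}\big(\|v'\|_0+\ell\|v''\|_1\big).
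\]
In particular $\|v\|_E\le C\|v\|_0^{1-1/p}\|v\|_1^{1/p}$. So $\|G_r\|_{X_0\to E}\le Cr^{\gamma-1}$ and $\|B_+G_r\|_{X_0\to E}\le Cr^{\gamma-3/2}$. With $I_a(v)=\int_0^\infty r^a\|G_rv\|_0\,dr$, the two identities give
\begin{equation}\label{lower}
\|v\|_E\le CI_\gamma(v),\qquad\|Mv\|_E\le CI_{\gamma-1}(v),\qquad\|B_+v\|_E^2\le CI_{\gamma-1/2}(v)^2\le CI_\gamma(v)I_{\gamma-1}(v).
\end{equation}
Conversely, \eqref{res} gives $\|R_\lambda v\|_0\le C\ell^{-2}K(\ell,v)$. Inserting this in the last integral of \eqref{contour} and integrating in $r$ first, we get
\begin{equation}\label{upper}
I_\gamma(v)\le C\int_0^\infty\ell^{-1/p}\,\ell^{-2}K(\ell,v)\,\ell\,d\ell\le C\|v\|_E .
\end{equation}

\emph{Step 3: the commutator.} We have $[B_\pm,U]=\mp B_\pm U_zB_\pm$, and $U$ commutes with $b$. Thus $[M,U]=B_-U_zM-MU_zB_+$, and
\[
[R_\lambda,U]=-R_\lambda B_-U_zMR_\lambda+MR_\lambda U_zB_+R_\lambda .
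\]
By \eqref{res},
\[
\|[R_\lambda,U]v\|_0\le C\|U_z\|_{L^\infty}\big(\ell^{-1}\|MR_\lambda v\|_0+\|R_\lambda v\|_{-1}\big)\le C\|U_z\|_{L^\infty}\min\big(\ell^{-2}\|v\|_{-1},\,\ell^{-1}\|v\|_0\big).
\]
By linearity, the left side is at most $C\|U_z\|_{L^\infty}\ell^{-2}K(\ell,B_+v)$. The computation in \eqref{upper} now gives
\begin{equation}\label{comm}
\int_0^\infty r^\gamma\|[G_r,U]v\|_0\,dr\le C\|U_z\|_{L^\infty}\|B_+v\|_E .
\end{equation}

\emph{Step 4: the evolution.} Fix $t,r>0$, and put $w(t')=G_{r+t-t'}\,q(t')$ for $0\le t'\le t$. Then
\[
\p_{t'}w+U\p_xw=G_{r+t-t'}f-[G_{r+t-t'},U]\p_xq .
\]
Let $n(t,r)=\|G_rq(t)\|_0$ and $F(t,r)=\|U_x\|_{L^\infty}n(t,r)+\|G_rf\|_0+\|[G_r,U]\p_xq\|_0$. The $L^p$ estimate for the transport equation gives
\begin{equation}\label{n}
n(t,r)\le n(0,r+t)+\int_0^tF(t',r+t-t')\,dt' .
\end{equation}
By \eqref{upper}, \eqref{comm} and Bernstein's inequality in $x$, we have $\int_0^\infty r^\gamma F(t,r)\,dr\le C\mathcal F(t)$. For any $h\ge0$,
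\[
\int_0^\infty r^\gamma h(r+t)\,dr\le\int_t^\infty r^\gamma h(r)\,dr,\qquad\int_0^\infty\!\!\int_0^\infty r^{\gamma-1}h(r+t)\,dr\,dt=\frac1\gamma\int_0^\infty r^\gamma h(r)\,dr .
\]
Applying these to \eqref{n} yields
\[
\sup_{t\le T}I_\gamma(q(t))+\int_0^TI_{\gamma-1}(q)\,dt\le C\Big(\|q(0)\|_E+\int_0^T\mathcal F\,dt\Big),
\]
and \eqref{lower} finishes the estimate. The first of the two relations also gives
\[
I_\gamma(q(t))\le\int_t^\infty r^\gamma n(0,r)\,dr+\int_0^t\!\int_{t-t'}^\infty r^\gamma F(t',r)\,dr\,dt'.
\]
If $\mathcal F\in L^1(0,\infty)$, this tends to zero by dominated convergence.
\end{proof}

\subsection{The nonlinear estimate}

\begin{proposition}\label{prop:nl}
There are $\eps_1,C_0>0$ with the following property. Consider a solution on $[0,T]$ with $\zeta\in L^\infty_TW^{1,p}$, $V_x\in L^\infty_T\A$ and $\|\nb\zeta\|_{L^\infty_T\A}\le\eps_1$. Then
\begin{equation}\label{ptw}
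\|V_x\|_\A+\|\nb u\|_{L^\infty}\le C\|\zeta_x\|_\A,\qquad\|\nb u_2\|_{L^\infty}\le C\big(\|V_x\|_\A+\|\zeta_x\|_\A^2\big).
\end{equation}
The quantity $\X(T)=\|\nb\zeta\|_{L^\infty_T\A}+\|\zeta_x\|_{L^2_T\A}+\|V_x\|_{L^1_T\A}$ satisfies
\begin{equation}\label{boot}
\X(T)\le C_0\|\nb\zeta_0\|_\A+C_0\X(T)^2 .
\end{equation}
If the hypotheses hold for all $T$ and $\X(\infty)<\infty$, then $\|\nb\zeta(t)\|_\A\to0$.
\end{proposition}

\begin{proof}
Expand $(1+i\zeta_x)^{-1}$ in a geometric series. For small $\eps_1$, Lemma~\ref{lem:A}(b),(c) give
\begin{equation}\label{Bg}
\|\B g\|_\A\le C\big(\|\zeta_x\|_\A^2+\|\nb\zeta\|_\A\|V_x\|_\A\big).
\end{equation}
Then \eqref{Vx} gives $\|V_x\|_\A\le C\|\zeta_x\|_\A$, and \eqref{belt} gives $\|V_z\|_{L^\infty}\le C\|\zeta_x\|_\A$. By \eqref{chain},
\[
-\p_2u_2=\p_1u_1=U_x-\zeta_x\p_2u_1,\qquad\p_1u_2=W_x-\zeta_x\p_2u_2 .
\]
This proves \eqref{ptw}.

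Let $\delta\in(0,\frac14)$, to be fixed below. Write $\varphi$ as a finite sum of real even smooth functions $\chi_\nu$, each supported where $\frac12\le|\xi|\le2$ and $\big||\xi|-k_\nu\big|\le\delta k_\nu$, with $k_\nu\in[\frac12,2]$. For given $j,\nu$, let $P$ have symbol $\chi_\nu(2^{-j}\xi)$, and set
\[
k=2^jk_\nu,\qquad\widetilde P=k\p_x^{-1}P,\qquad q=(k+\p_z)P\zeta=\widetilde P\zeta_x+P\zeta_z .
\]
Apply $\widetilde P$ and $P$ to the two equations of \eqref{cons}, add them, and use \eqref{Vx}. The result is
\[
\p_tq+U\p_xq+(k+\p_z)PL\zeta=f_{j,\nu},
\]
where
\[
f_{j,\nu}=-\widetilde P\operatorname{Im}\B g-P\operatorname{Re}\B g-\big(\p_x\widetilde P(U\zeta_x)-U\p_x\widetilde P\zeta_x\big)-\big(\p_xP(U\zeta_z)-U\p_xP\zeta_z\big).
\]
By \eqref{Bg} and Lemma~\ref{lem:A}(d), $\sum_{j,\nu}\|f_{j,\nu}\|_{L^1_TE_k}\le C(\delta)\X(T)^2$.

We now freeze the horizontal frequency in $L$. We have $Mq=(k+\p_z)k^2(k^2-\p_z^2)^{-1}(bP\zeta)$ and
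\[
\frac{\xi^2}{\xi^2+\eta^2}=\Big(1+\frac{\xi^2-k^2}{k^2}\cdot\frac{\eta^2}{\xi^2+\eta^2}\Big)\frac{k^2}{k^2+\eta^2}.
\]
The multiplier $\eta^2/(\xi^2+\eta^2)$ is bounded on $L^p$. On the band $\big||\xi|-k\big|\le\delta k$, the factor $(\xi^2-k^2)/k^2$ is the symbol of a kernel with $L^1$ norm at most $C\delta$. Both operators commute with translations, so
\begin{equation}\label{freeze}
\|(k+\p_z)PL\zeta-Mq\|_{E_k}\le C_2\delta\|Mq\|_{E_k},
\end{equation}
with $C_2=C_2(p)$. Fix $\delta$ with $C_1C_2\delta\le\frac12$. We may then apply Proposition~\ref{prop:lin} with this error included in the forcing, and absorb it into the left side.

It remains to sum over $j,\nu$. We have $B_+q=kP\zeta=\widetilde P\zeta_x$ and $P\zeta_z=q-B_+q$. Together with \eqref{freeze} and Bernstein's inequality, this shows that
\[
\sum_{j,\nu}\|q\|_{E_k}\approx\|\nb\zeta\|_\A,\qquad\sum_{j,\nu}\|B_+q\|_{E_k}\approx\|\zeta_x\|_\A,\qquad\|\nb L\zeta\|_\A\le C\sum_{j,\nu}\|Mq\|_{E_k}.
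\]
The two transport terms in $\mathcal F$ therefore sum to at most $C(\|V_x\|_\A\|\nb\zeta\|_\A+\|\zeta_x\|_\A^2)$. We conclude that
\begin{equation}\label{sum}
\sum_{j,\nu}\big(\|q\|_{L^\infty_TE_k}+\|B_+q\|_{L^2_TE_k}+\|Mq\|_{L^1_TE_k}\big)\le C\|\nb\zeta_0\|_\A+C\X(T)^2 .
\end{equation}
With \eqref{Vx} and \eqref{Bg}, this gives \eqref{boot}. If $\X(\infty)<\infty$, each $\|q(t)\|_{E_k}$ tends to zero by Proposition~\ref{prop:lin}. By \eqref{sum} and dominated convergence, so does their sum.
\end{proof}

\subsection{Proof of the global existence and convergence of solutions}\label{sec:glob}

Assume first that $b\in C_b^\infty$ and $\theta_0\in H^\infty$. As long as $\|\nb\zeta\|_{L^\infty}\le\frac12$, the functions $\zeta$ and $V$ are continuous in time with values in $H^\infty$, so $\X$ is continuous. If $\|\nb\zeta_0\|_\A$ is small, \eqref{boot} and a continuity argument give $\X(T)\le C\|\nb\zeta_0\|_\A$ for all $T<T^*$. By \eqref{chain} and \eqref{ptw}, $\nb\theta$ and $\nb u$ stay bounded. Hence $T^*=\infty$, and \eqref{A} follows from \eqref{ptw}.

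In the general case, let $\rho_s^n$ be mollifications of $\rho_s$; their slopes still lie in $[1,\Lambda]$. Choose $\zeta_0^n\in C_c^\infty$ with $\zeta_0^n\to\zeta_0$ in $W^{1,p}$ and $\limsup_n\|\nb\zeta_0^n\|_\A\le\|\nb\zeta_0\|_\A$. This is possible because mollification does not increase the norm of $\A$, and cutoffs of a mollified function converge in $W^{2,p}$.

The corresponding smooth solutions obey the bounds above uniformly in $n$. Moreover, by \eqref{chain},
\[
\|V\|_{W^{1,p}}\le C\big(\|\theta\|_{L^p}+\|\p_1\theta\|_{L^p}\big)\le C\|\zeta\|_{W^{1,p}} .
\]
So \eqref{belt}, \eqref{cons} and Gr\"onwall's inequality bound $\zeta^n$ in $W^{1,p}$, locally uniformly in time. Thus $\theta^n,u^n,\zeta^n$ are bounded in $W^{1,\infty}$, and $\p_t\theta^n,\p_t\zeta^n$ are bounded in $L^\infty$, locally uniformly in time.

Along a subsequence, $\theta^n\to\theta$ and $\zeta^n\to\zeta$ locally uniformly. For each $t$, $u^n(t)\to\mathbb P(\theta(t)e_2)$ weakly in $L^p$, and hence locally uniformly. So $\theta$ solves \eqref{SIPM}, and \eqref{zeta} holds. The norm of $\A$ is lower semicontinuous under weak convergence in $L^p$. By Fatou's lemma, the limit satisfies \eqref{A}, the hypotheses of Proposition~\ref{prop:nl} for every $T$, and $\X(\infty)<\infty$. Hence $\|\nb\zeta(t)\|_\A\to0$. Uniqueness was shown in Section~\ref{sec:loc}. \qed

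\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

Let $Z=B^{1+2/p}_{p,1}$, and fix an integer $m>s$. Constants may now depend on $p$, $s$ and finitely many derivatives of $b\ge1$. Put
\[
\phi=\rho_s^{-1}(\rho)-x_2=H(x_2,\theta),\qquad H(y,a)=\rho_s^{-1}(\rho_s(y)+a)-y .
\]
All derivatives of $H$ of positive order are bounded, and $H(y,0)=0$.

\begin{lemma}\label{lem:data}
If $\|\theta_0\|_Z$ is small, then $\|\zeta_0\|_{W^{1,p}}+\|\nb\zeta_0\|_\A\le C\|\theta_0\|_Z$.
\end{lemma}

\begin{proof}
We have $\nb\phi_0=\p_aH(x_2,\theta_0)\nb\theta_0+\p_yH(x_2,\theta_0)e_2$. The coefficient $\p_aH(x_2,\theta_0)$ is bounded and Lipschitz, and the last term is bounded in $W^{1,p}$ by $C\|\theta_0\|_{W^{1,p}}$. Hence $\|\nb\phi_0\|_{B^{2/p}_{p,1}}\le C\|\theta_0\|_Z$. Next,
\[
\zeta_0=-\phi_0\circ\Phi,\qquad\nb\zeta_0=-\frac{\nb\phi_0}{1+\p_2\phi_0}\circ\Phi .
\]
The space $B^{2/p}_{p,1}$ is an algebra. It is preserved by the bi-Lipschitz map $\Phi$, because it interpolates between $L^p$ and $W^{1,p}$. Lemma~\ref{lem:A}(a) concludes the proof.
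\end{proof}

Let $\mathcal O=\{\theta_0\in H^\infty:\|\theta_0\|_Z\le\eps'\}$, with $\eps'$ small. By Section~\ref{sec:glob}, data in $\mathcal O$ give global smooth solutions with $\frac12\le\p_2\rho\le C$, $\|\nb\phi\|_{L^\infty}\le C\eps'$, and
\begin{equation}\label{Q}
\int_0^\infty Q\,dt\le1,\qquad Q:=\|\nb u_2\|_{L^\infty}+\|\nb u\|_{L^\infty}^2+\|\p_1\theta\|_{L^\infty}^2 .
\end{equation}

\subsection{Energy inequalities}

\begin{proposition}\label{prop:L2}
Let $\theta_0\in\mathcal O$. Every smooth solution of the linearized equation
\begin{equation}\label{linz}
\p_t\vartheta+u\cdot\nb\vartheta+v\cdot\nb\rho=0,\qquad v=\mathbb P(\vartheta e_2),
\end{equation}
satisfies $\|\vartheta(t)\|^2+\int_{t'}^t\|v\|^2\le C\|\vartheta(t')\|^2$ for $t'\le t$. For $\theta_0,\tilde\theta_0\in\mathcal O$,
\begin{equation}\label{lip}
\sup_{t\ge0}\|\theta-\tilde\theta\|^2+\int_0^\infty\|u-\tilde u\|^2dt\le C\|\theta_0-\tilde\theta_0\|^2 .
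\end{equation}
\end{proposition}

\begin{proof}
Let $a=\p_2\rho$. Then $D_ta:=\p_ta+u\cdot\nb a=-\p_2u_1\,\p_1\theta-a\,\p_2u_2$, so $|D_ta|\le CQ$. Multiplying \eqref{linz} by $\vartheta/a$ and using \eqref{BS}, we get
\[
\frac12\frac d{dt}\int\frac{\vartheta^2}a\,dx+\|v\|^2=-\int\frac{\p_1\theta}a\,v_1\vartheta\,dx-\frac12\int\frac{D_ta}{a^2}\,\vartheta^2dx\le\frac12\|v\|^2+CQ\|\vartheta\|^2 .
\]
The first claim follows from \eqref{Q}.

For the second, let $\theta^\lambda$ start from $\lambda\theta_0+(1-\lambda)\tilde\theta_0\in\mathcal O$. By \eqref{loc}, these solutions are bounded in every Sobolev space on bounded time intervals, uniformly in $\lambda\in[0,1]$. Gr\"onwall's inequality for differences then shows that $\theta^\lambda$ is differentiable in $\lambda$, and that $\p_\lambda\theta^\lambda$ solves \eqref{linz} along $\theta^\lambda$. Integrate the first claim in $\lambda$.
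\end{proof}

\begin{proposition}\label{prop:Hm}
If $\eps'$ is small enough and $\theta_0\in\mathcal O$, then
\begin{equation}\label{tame}
\sup_{t\ge0}\|\theta\|_{H^m}^2+\int_0^\infty\|u\|_{H^m}^2dt\le C\|\theta_0\|_{H^m}^2 .
\end{equation}
\end{proposition}

\begin{proof}
Write $\phi_1=\p_1\phi$, $\omega=\p_1\theta$ and $\beta=b(x_2+\phi)\ge1$. Then
\[
\p_t\phi+u\cdot\nb\phi=-u_2,\qquad\omega=\beta\phi_1,\qquad\|\phi_1\|_{L^\infty}^2\le Q .
\]
The advantage of $\phi$ over $\theta$ is that no derivative of $b$ multiplies $u_2$. We repeatedly use Moser's inequality
\begin{equation}\label{moser}
\|\nb^{i_1}f_1\cdots\nb^{i_l}f_l\|\le C\sum_a\|\nb^{i_1+\dots+i_l}f_a\|\prod_{c\ne a}\|f_c\|_{L^\infty}.
\end{equation}
For $1\le n\le m$, let $e_n=\|\nb^n\phi\|^2$ and $d_n=\|\nb^{n-1}\phi_1\|^2$. Put $e=\sum e_n$, $d=\sum d_n$ and $Y=d^{1/2}+(Qe)^{1/2}$.

Each term of $\nb^{n-1}\omega-\beta\nb^{n-1}\phi_1$ is a bounded function times a product of derivatives of $\phi_1$ and of $\nb\phi$, of total order at most $n-2$. By \eqref{moser},
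\begin{equation}\label{om}
\|\nb^{n-1}\omega-\beta\nb^{n-1}\phi_1\|\le C\Big(\sum_{l<n}d_l+Qe\Big)^{1/2},\qquad\|\nb^nu\|=\|\nb^{n-1}\omega\|\le CY .
\end{equation}
By \eqref{BS}, $\langle\nb^nu_2,\nb^n\phi\rangle=\langle\nb^{n-1}\omega,\nb^{n-1}\phi_1\rangle$. Therefore
\[
e_n'+d_n\le C\sum_{l<n}d_l+CQe+C\sum_{|\alpha|=n}|I_\alpha|,\qquad I_\alpha=\langle[\p^\alpha,u_1]\phi_1+[\p^\alpha,u_2]\p_2\phi,\ \p^\alpha\phi\rangle .
\]
We claim that $|I_\alpha|\le C(Qe)^{1/2}Y+C\eps'Y^2$. By \eqref{moser} and \eqref{om},
\[
\|[\p^\alpha,u_1]\phi_1\|\le CQ^{1/2}Y,\qquad\|[\p^\alpha,u_2]\p_2\phi\|\le C(Qe)^{1/2}+C\eps'Y .
\]
The first bound is always sufficient. The second is sufficient if $\alpha_1\ge1$, since then $\|\p^\alpha\phi\|\le d^{1/2}$. For $\alpha=(0,n)$ we are left with the integrals
\[
J_i=\int\p_2^iu_2\;\p_2^{n+1-i}\phi\;\p_2^n\phi\,dx,\qquad1\le i\le n .
\]
Clearly $|J_1|\le Qe$. For $i\ge2$, use $\p_2u_2=-\p_1u_1$ and integrate by parts in $x_1$, and then in $x_2$:
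\[
J_i=\int\p_2^{i-1}u_1\;\p_2^{n+1-i}\phi_1\;\p_2^n\phi\,dx-\int\p_2\big(\p_2^{i-1}u_1\;\p_2^{n+1-i}\phi\big)\,\p_2^{n-1}\phi_1\,dx .
\]
Apply \eqref{moser} to the pair $(\nb u_1,\phi_1)$ in the first integral, and to $(\nb u_1,\nb\phi)$ in the second. The total order is $n-1$ in both. This gives $|J_i|\le CQ^{1/2}Ye^{1/2}+C((Qe)^{1/2}+\eps'Y)d^{1/2}$, and the claim follows.

Multiply the inequality for $e_n$ by $\kappa^n$ and sum, with $\kappa$ so small that the terms $\sum_{l<n}d_l$ are absorbed. For small $\eps'$, Young's inequality gives $(\sum\kappa^ne_n)'+cd\le CQe$. By \eqref{Q} and \eqref{om},
\[
\sup_te+\int_0^\infty\|\nb u\|_{H^{m-1}}^2dt\le Ce(0).
\]
The $L^2$ part of \eqref{tame} is \eqref{lip} with $\tilde\theta_0=0$. Finally, the chain rule and \eqref{moser}, applied to $\theta=\rho_s(x_2+\phi)-\rho_s(x_2)$ and $\phi_0=H(x_2,\theta_0)$, give $\|\theta\|_{H^m}\le C\|\phi\|_{H^m}$ and $\|\phi_0\|_{H^m}\le C\|\theta_0\|_{H^m}$.
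\end{proof}

\subsection{Proof of the convergence of solutions}

\begin{lemma}\label{lem:conv}
If $\theta_0\in\mathcal O$, then $\|\theta(t)\|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Here constants may depend on $\theta_0$. The function $\p_1\theta$ solves \eqref{linz}, and $\int_0^\infty\|\p_1\theta\|^2dt<\infty$ by \eqref{tame}. So Proposition~\ref{prop:L2} gives $\|\p_1\theta(t)\|\le C(1+t)^{-1/2}$. By \eqref{agmon} and \eqref{tame},
\[
\|\theta\|_{L^\infty}\le C(1+t)^{-1/4},\qquad\|\nb\theta\|_{L^\infty}\le C\|\theta\|_{L^\infty}^{1/2}\|\theta\|_{H^3}^{1/2}\le C(1+t)^{-1/8}.
\]
Next,
\[
\frac12\frac d{dt}\|u\|^2=\langle\p_t\theta,u_2\rangle=-\int\p_2\rho\,u_2^2\,dx-\int\p_1\theta\,u_1u_2\,dx\le-\frac14\|u_2\|^2+Q\|u\|^2 .
\]
Multiplying by $1+t$ and using \eqref{lip} and \eqref{Q}, we get $\int_0^\infty(1+t)\|u_2\|^2dt<\infty$. Hence
\[
\|u\cdot\nb\theta\|\le Q^{1/2}\|u\|+C(1+t)^{-1/8}\|u_2\|\in L^1(0,\infty).
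\]
The bounded operator $b\,\p_1^2\Delta^{-1}$ is self-adjoint, nonnegative and injective on $L^2(dx/b)$. Its semigroup of contractions therefore tends to zero strongly. Duhamel's formula for \eqref{SIPM} and dominated convergence finish the proof.
\end{proof}

We now prove (i) and (ii). Let $S_n$, $n\ge0$, be the isotropic Littlewood--Paley cutoffs, and $S_{-1}=0$. If $\eps$ is small, then $S_n\theta_0\in\mathcal O$ for all $n$. Let $\theta^n$ be the corresponding solutions. By \eqref{lip} they converge in $L^2$, uniformly in time. By uniqueness, the limit is the solution $\theta$ given by Lemma~\ref{lem:data} and Theorem~\ref{thm:A}. Thus $\|\theta(t)\|\le C\|\theta_0\|$, and $\|\theta(t)\|\to0$ by Lemma~\ref{lem:conv}. By \eqref{zeta} and \eqref{chain},
\[
\|\theta\|_{W^{1,\infty}}\le C\|\zeta\|_{W^{1,\infty}}\le C\big(\|\theta\|+\|\nb\zeta\|_\A\big),
\]
and (i) follows.

If $\theta_0\in H^s$, set
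\[
c_n=2^{ns}\|(S_n-S_{n-1})\theta_0\|+2^{n(s-m)}\big(\|S_n\theta_0\|_{H^m}+\|S_{n-1}\theta_0\|_{H^m}\big).
\]
Then $\|c\|_{\ell^2}\le C\|\theta_0\|_{H^s}$. By \eqref{lip} and \eqref{tame},
\[
\|\theta^n-\theta^{n-1}\|_{L^\infty_tH^r}+\|u^n-u^{n-1}\|_{L^2_tH^r}\le C2^{n(r-s)}c_n\qquad\text{for }r=0\text{ and }r=m .
\]
So the $l$-th dyadic blocks of these differences have $H^s$-based norms at most $C\min(2^{(l-n)s},2^{(n-l)(m-s)})c_n$. By Young's inequality for sequences,
\[
\|\theta-\theta^{n-1}\|_{L^\infty_tH^s}+\|u-u^{n-1}\|_{L^2_tH^s}\le C\Big(\sum_{n'\ge n}c_{n'}^2\Big)^{1/2}.
\]
The case $n=0$ is the bound in (ii). Letting $n\to\infty$ shows that $\theta^n\to\theta$ in $H^s$, uniformly in time. Each $\theta^n$ is continuous in $H^s$, and tends to zero in $H^s$ by Lemma~\ref{lem:conv} and \eqref{tame}. The same therefore holds for $\theta$. \qed

\subsection{Proof of the decay estimates}

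Let $\delta=\|\theta_0\|_{H^s}\le\eps$. By the approximation above, it suffices to prove (iii) for smooth solutions. Write $|\cdot|_r$ for the norm of $H^r$, $J=(1-\Delta)^{1/2}$, $\omega=\p_1\theta$ and $\omega_1=\p_1\omega$. Define
\[
\mathcal E_1=|u|_s^2,\qquad D_1=|u_2|_s^2,\qquad\mathcal E_2=|\p_1u|_{s-1}^2=|\nb u_2|_{s-1}^2\le D_1,\qquad D_2=|\p_1u_2|_{s-1}^2 .
\]
By \eqref{BS},
\[
\mathcal E_1\approx\|u\|^2+|\omega|_{s-1}^2,\qquad\mathcal E_2\approx\|\p_1u\|^2+|\omega_1|_{s-2}^2,\qquad|\p_1\omega_1|_{s-3}^2\le D_2 .
\]
By (ii), $|\theta|_s\le C\delta$ and $\int_0^\infty\mathcal E_1dt\le C\delta^2$. With $F=\p_1u\cdot\nb\theta$, the equations are
\[
\p_t\omega+u\cdot\nb\omega+b\,\p_1u_2=-F,\qquad\p_t\omega_1+u\cdot\nb\omega_1+b\,\p_1^2u_2=-\p_1F-\p_1u\cdot\nb\omega .
\]
Separating the two components of $u$ and using Lemma~\ref{lem:sob}, we find
\begin{align*}
|F|_{s-1}&\le C(\mathcal E_1\mathcal E_2)^{1/2}+C\delta D_2^{1/2},\\
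\|u\cdot\nb\omega\|+\|[J^{s-1},u]\cdot\nb\omega\|&\le C(\mathcal E_1D_1)^{1/2},\\
|\p_1u\cdot\nb\omega|_{s-2}+\|[J^{s-2},u]\cdot\nb\omega_1\|&\le C(\mathcal E_1D_2)^{1/2}+C\mathcal E_2 .
\end{align*}
For the linear terms, $[J^r\nb,b]$ maps $H^r$ to $L^2$. Hence, for $r\ge0$,
\[
\langle J^r(b\,\p_1v),J^rw\rangle=\langle J^r\nb(bv),J^r\nb v\rangle\ge\tfrac12|v|_{r+1}^2-C\|v\|^2\qquad\text{if }\p_1w=\Delta v .
\]
We use this with $(v,w,r)=(u_2,\omega,s-1)$ and $(\p_1u_2,\omega_1,s-2)$. We also use $|\langle J^{s-2}\p_1F,J^{s-2}\omega_1\rangle|\le|F|_{s-1}D_2^{1/2}$. The four energy estimates are then
\begin{align*}
\tfrac d{dt}\|u\|^2+2\|u_2\|^2&\le C\mathcal E_1D_1^{1/2}+C\delta D_1,\\
\tfrac d{dt}|\omega|_{s-1}^2+D_1&\le C\|u_2\|^2+C\mathcal E_1D_1^{1/2}+C\delta(\mathcal E_1D_2)^{1/2},\\
\tfrac d{dt}\|\p_1u\|^2+2\|\p_1u_2\|^2&\le C(\mathcal E_1D_1D_2)^{1/2}+C\delta D_2,\\
\tfrac d{dt}|\omega_1|_{s-2}^2+D_2&\le C\|\p_1u_2\|^2+C(\mathcal E_1D_1D_2)^{1/2}+C\mathcal E_2^{3/2}+C\delta D_2 .
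\end{align*}
Add large multiples of the first and third lines to the second and fourth, respectively. For small $\delta$, we obtain functionals $\widetilde{\mathcal E}_i\approx\mathcal E_i$ with
\[
\widetilde{\mathcal E}_1'+\tfrac12D_1\le C\mathcal E_1^2+C\delta(\mathcal E_1D_2)^{1/2},\qquad\widetilde{\mathcal E}_2'+\tfrac12D_2\le C\big(\mathcal E_1+\mathcal E_2^{1/2}\big)D_1 .
\]
Let $\tau=1+t$ and $\mathcal E=\tau\widetilde{\mathcal E}_1+\kappa\tau^2\widetilde{\mathcal E}_2$, where $\kappa$ is fixed so that $2\kappa\widetilde{\mathcal E}_2\le\frac14D_1$. As long as $\mathcal E\le1$,
\[
\mathcal E'+\tfrac14\tau D_1+\tfrac\kappa2\tau^2D_2\le C\mathcal E_1+C\delta\tau^2D_2+C\mathcal E^{1/2}\tau D_1 .
\]
So $\mathcal E'\le C\mathcal E_1$ as long as $\mathcal E$ is small. Since $\mathcal E(0)\le C\delta^2$, a continuity argument gives $\mathcal E\le C\delta^2$ for all time. These are the first two bounds of (iii). The $L^\infty$ bounds follow by applying \eqref{agmon} to $\theta$ and to $u$. \qed

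\section{Proof of Theorem~\ref{thm:C}}

\subsection{The borderline case}

\begin{lemma}\label{lem:bubble}
Consider a global smooth solution with $\int_0^\infty\|u\|^2dt<\infty$. Suppose that $\rho_0(x^0)>\max_{\p D}\rho_0$ for some open disc $D$ and some $x^0\in D$. Then $\int_0^\infty\|\nb\rho\|_{L^\infty}^{-4}dt<\infty$.
\end{lemma}

\begin{proof}
Let $c=\max_{\p D}\rho_0$ and $\rho_0(x^0)=c+4\mu$. Let $D_t$ and $x^t$ be the images of $D$ and $x^0$ under the flow, and put $r=\mu/\|\nb\rho(t)\|_{L^\infty}$. Since $\rho\le c$ on $\p D_t$, the horizontal ray from $x^t$ has a first point $x^t+\ell e_1$ where $\rho=c+\mu$. On the open $r$-neighborhood of the segment between these two points we have $\rho>c$. This neighborhood is connected, so it lies in $D_t$, and its area is at most $|D|$.

Let $\chi_r$ be a standard mollifier supported in the open disc of radius $r$, and set
\[
\psi(x)=\int_0^\ell\chi_r(x-x^t-\lambda e_1)\,d\lambda .
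\]
Then $|\nb\psi|\le Cr^{-2}$, and so $\|\nb\psi\|\le Cr^{-2}|D|^{1/2}$. Also $\p_1\psi=\chi_r(x-x^t)-\chi_r(x-x^t-\ell e_1)$. By \eqref{BS},
\[
\mu=(c+3\mu)-(c+2\mu)\le\int\rho\,\p_1\psi\,dx=\int(u_2\p_1\psi-u_1\p_2\psi)\,dx\le Cr^{-2}|D|^{1/2}\|u\| .
\]
Hence $\|\nb\rho\|_{L^\infty}^{-4}\le C\|u\|^2$, with $C$ independent of $t$.
\end{proof}

The conclusion of the lemma implies $\limsup_{t\to\infty}t^{-1/4}\|\nb\theta\|_{L^\infty}=\infty$. So it suffices to construct small data that satisfy its hypotheses whenever the solution is global. Let $X(t,a)$ be the flow. It preserves area, and $\theta(t,X)=\rho_0(a)-\rho_s(X_2)$. By \eqref{BS} and Fubini's theorem,
\begin{equation}\label{pot}
\int_0^T\|u\|^2dt=\int_0^T\!\!\int\theta u_2\,dx\,dt=\int_{\R^2}\int_{a_2}^{X_2(T,a)}\big(\rho_0(a)-\rho_s(y)\big)\,dy\,da .
\end{equation}

Suppose first that $b\ge0$, $\inf b=0$, and $b(y^0)>0$ for some $y^0$. Choose $y_n$ with $b(y_n)\to0$. Since $(b')^2\le2\|b''\|_{L^\infty}b$, we also have $b'(y_n)\to0$. The equation is invariant under $\rho(x_1,x_2)\mapsto-\rho(x_1,-x_2)$. After passing to a subsequence, we may therefore assume that $y_n\le y^0-r_0$ for some $r_0\in(0,1)$.

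Fix $\chi\in C_c^\infty(\{|x|<r_0\})$ with $0\le\chi\le1$ and $\chi=1-|x|^2$ near the origin. For small $\delta>0$, take
\[
\theta_0=\delta\chi(x-x^0),\qquad x^0=(0,y_n).
\]
For $|y-y_n|\le r$ we have
\[
|\rho_s(y)-\rho_s(y_n)|\le b(y_n)r+|b'(y_n)|r^2+\|b''\|_{L^\infty}r^3 .
\]
Choosing first $r$ small and then $n$ large makes the right side less than $\delta r^2$. Then $\rho_0(x^0)$ exceeds the maximum of $\rho_0$ on the circle $|x-x^0|=r$.

Let $y^*=y^0+1$. If $\delta\le\rho_s(y^*)-\rho_s(y^0)$, then $\rho_0\le\rho_s(y^*)$ on the support of $\theta_0$. Since $\rho_s$ is nondecreasing, the inner integral in \eqref{pot} is at most $\theta_0(a)(y^*-a_2)$, for every $a$ and every value of $X_2$. Hence $\int_0^\infty\|u\|^2dt<\infty$, and Lemma~\ref{lem:bubble} applies.

If $b\equiv0$, we use odd data as in \cite{KY}. With $\chi$ as above and $r_0=\frac12$, take $\theta_0=\delta\chi(x+2e_2)-\delta\chi(x-2e_2)$. The solution stays odd in $x_2$, so no particle crosses the axis $x_2=0$. Thus $\theta_0(a)X_2(T,a)\le0$, and \eqref{pot} is at most $\int|\theta_0(a)a_2|\,da$. Lemma~\ref{lem:bubble} applies with $x^0=-2e_2$. This proves (i). \qed

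\begin{remark}
For $\rho_s=Nx_2$, the datum $\theta_0=2N\chi$ also satisfies both hypotheses of Lemma~\ref{lem:bubble} if its solution is global; take $D$ to be the unit disc and $y^*=3$. So the order $N$ of the threshold in Theorem~\ref{thm:B} is optimal.
\end{remark}

\subsection{Profiles with a reversed layer}

Let $\psi\in C_c^\infty$ be nonzero and supported where $b<0$, and put $\vartheta=\Delta\psi$. For $\theta_0=\delta\vartheta$ we have $u_2(0)=\delta\p_1^2\psi$. The velocity solves
\[
\p_tu=Au+g,\qquad Av=-\mathbb P(bv_2e_2),\qquad\|g\|\le\|\nb\theta\|_{L^\infty}\|u\| ,
\]
and $A$ is bounded and self-adjoint on divergence-free fields. Let $R=\langle Au,u\rangle/\|u\|^2$. Since $\langle Au,u\rangle=-\int bu_2^2\,dx$, the number $2\lambda:=R(0)$ is positive and independent of $\delta$. Moreover,
\[
R'=\frac{2\|(A-R)u\|^2+2\langle(A-R)u,g\rangle}{\|u\|^2}\ge-\frac12\|\nb\theta\|_{L^\infty}^2,\qquad\frac d{dt}\log\|u\|\ge R-\|\nb\theta\|_{L^\infty}.
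\]
Let $\eta_0$ be small and $\delta\|\vartheta\|_{H^s}<\eta_0$. The constants below do not depend on $\delta$ or $\eta_0$. Let $[0,T)$ be the maximal interval on which $R>\lambda$ and $\|\theta\|_{H^s}<\eta_0$. On this interval the solution is smooth and $\|\nb\theta\|_{L^\infty}\le\lambda/2$. So for $t'\le t<T$,
\begin{equation}\label{grow}
\|u(t')\|\le e^{-\lambda(t-t')/2}\|u(t)\|\le\eta_0e^{-\lambda(t-t')/2}.
\end{equation}
Taking $t'=0$ gives $T\le C|\log\delta|$.

Since $\|\p_t\theta\|\le C\|u\|$ and $\|\theta_0\|\le C\|u(0)\|$, the first inequality in \eqref{grow} gives $\|\theta(t')\|\le C\|u(t')\|$. By the Gagliardo--Nirenberg inequality,
\[
\|\nb\theta(t')\|_{L^\infty}\le C\|\theta(t')\|^{1-2/s}\|\theta(t')\|_{H^s}^{2/s}\le C\eta_0e^{-(1-2/s)\lambda(t-t')/2}.
\]
Hence $R(t)\ge2\lambda-C\eta_0^2\ge\frac32\lambda$ on $[0,T)$, if $\eta_0$ is small. By Section~\ref{sec:loc}, the solution continues past $T$. So the interval can only end because $\|\theta(T)\|_{H^s}=\eta_0$. This proves (ii). \qed

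\appendix
\section{Appendix: some Sobolev inequalities}

\begin{lemma}\label{lem:sob}
Let $s>2$ and $J=(1-\Delta)^{1/2}$. On $\R^2$,
\begin{gather}
\|vf\|_{H^r}\le C\|v\|_{H^{s-1}}\|f\|_{H^r}\qquad(0\le r\le s-1),\notag\\
\|[J^r,v]f\|\le C\|\nb v\|_{H^{s-1}}\|f\|_{H^{r-1}}\qquad(0\le r\le s),\notag\\
\|f\|_{L^\infty}\le C\|f\|_{H^2}^{1/2}\|\p_1f\|^{1/2}.\label{agmon}
\end{gather}
\end{lemma}

\begin{proof}
The first bound is the usual product law. For the second, let $\xi,\eta\in\R^2$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Considering the cases $|\xi-\eta|\le\langle\eta\rangle/2$ and $|\xi-\eta|>\langle\eta\rangle/2$ gives
\[
|\langle\xi\rangle^r-\langle\eta\rangle^r|\le C|\xi-\eta|\langle\eta\rangle^{r-1}\big(1+\langle\xi-\eta\rangle^{s-1}\langle\eta\rangle^{1-s}\big).
\]
Young's inequality concludes, since $\langle\cdot\rangle^{1-s}\in L^2(\R^2)$. For \eqref{agmon}, use
\[
\int|\widehat f|\,d\xi_1\le C\|\widehat f\|_{L^2_{\xi_1}}^{1/2}\|\xi_1\widehat f\|_{L^2_{\xi_1}}^{1/2},
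\]
and then H\"older's inequality in $\xi_2$ with exponents $(4,4,2)$ and the weight $\langle\xi_2\rangle^{-1}\in L^2(\R)$.
\end{proof}

\end{document}
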